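\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,hyperref,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\SG}{\mathcal{S}_G}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Pseudo-Expectations for Group $C^*$-Algebras in Crossed Products}
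\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an action of a discrete group $G$ on a unital $C^*$-algebra $\A$, Zarikian gave one sufficient and one necessary condition for $C_r^*(G) \subseteq \A \rtimes_{\alpha,r} G$ to have a unique pseudo-expectation. We give conditions which are both.
\begin{itemize}
\item For every $G$, the pseudo-expectations correspond to the equivariant ucp maps from $\A$ into the $G$-injective envelope of an algebra built from the stabilizers of the Furstenberg boundary $\partial_FG$.
\item For a class containing all residually finite, all FC-hypercentral, and all $C^*$-simple groups, uniqueness holds exactly when there is only one $C_G(g)$-equivariant ucp map $\A \to C(\partial_FG)$ for each $g$ with finite conjugacy class.
\item This last condition is always necessary, but it is not sufficient for $S_3 \wr \bbZ$. For general amenable groups, uniqueness is not even determined by the list of subgroups which act uniquely ergodically.
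\end{itemize}
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction} \label{intro}

Suppose a discrete group $G$ acts on a unital $C^*$-algebra $\A$. When does $C_r^*(G) \subseteq \A \rtimes_{\alpha,r} G$ have a unique pseudo-expectation? The best general result we know of is the following. (Here and below, an \emph{$H$-map} is an $H$-equivariant unital completely positive map. Other terms are explained in Section \ref{notation}.)

\begin{theorem}[{\cite[Theorem 3.7]{Zarikian}}] \label{known}
For any $C^*$-dynamical system $(\A,G,\alpha)$, each of these statements implies the next:
\begin{enumerate}
\item[i.] for every $g \in G$ there is exactly one $C_G(g)$-map $\A \to C(\partial_FG)$;
\item[ii.] the inclusion $C_r^*(G) \subseteq \A \rtimes_{\alpha,r} G$ has exactly one pseudo-expectation;
\item[iii.] there is exactly one $G$-map $\A \to C(\partial_FG)$.
\end{enumerate}
\end{theorem}

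Zarikian characterizes (ii) when $G$ is abelian or finite \cite[Theorems 3.3 and 3.5]{Zarikian}. He also observes that (i) is not necessary for the free group, and asks what happens for $C^*$-simple groups \cite[Remarks 3.8 and 3.11]{Zarikian}. Our aim is to close the gap in Theorem \ref{known}.

The first result applies to every group. It says that (iii) becomes equivalent to (ii) once the target $C(\partial_FG)=I_G(\bbC)$ is suitably enlarged. Let $p_g \in C(\partial_FG)$ be the indicator function of the fixed-point set of $g$, and put
\[
    \SG = C^*(p_g\lambda_g: g \in G) \subseteq C(\partial_FG) \rtimes_r G,
\]
with $G$ acting by conjugation.

\begin{theorem} \label{mainA}
For any $C^*$-dynamical system $(\A,G,\alpha)$, restriction to $\A$ is an affine bijection from the pseudo-expectations for $C_r^*(G) \subseteq \A \rtimes_{\alpha,r} G$ onto the $G$-maps $\A \to I_G(\SG)$.
\end{theorem}

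If $G$ is $C^*$-simple, then $\SG=\bbC$, so (ii) and (iii) are equivalent. If $G$ is amenable, however, then $\SG=C_r^*(G)$ and Theorem \ref{mainA} is only a reformulation of the problem. Our main theorem gives a dynamical criterion which covers many groups of both kinds. It involves the \emph{FC-center} $\FC(G)$, the subgroup of elements with finite conjugacy class.

\begin{theorem} \label{mainB}
For a $C^*$-dynamical system $(\A,G,\alpha)$, consider the condition
\begin{equation} \tag{FC} \label{FC}
    \text{for every $g \in \FC(G)$ there is exactly one $C_G(g)$-map $\A \to C(\partial_FG)$.}
\end{equation}
\begin{enumerate}
\item[i.] For every $G$, if $C_r^*(G) \subseteq \A \rtimes_{\alpha,r} G$ has a unique pseudo-expectation, then \eqref{FC} holds.
\item[ii.] The converse is true if $G$ is residually finite, maximally almost periodic, FC-hypercentral, $C^*$-simple, or acylindrically hyperbolic. More generally, it is true if $G$ is admissible in the sense of Definition \ref{admissible}.
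\item[iii.] If $G$ is admissible and amenable, then both properties are equivalent to the existence of a unique conditional expectation.
\end{enumerate}
\end{theorem}

There are no separability, exactness, or commutativity assumptions. The theorem covers all finitely generated linear groups, all finitely generated metabelian groups, and all nilpotent groups. For amenable $G$, condition \eqref{FC} says that the centralizers of finite index act uniquely ergodically. So for the lamplighter group $\bbZ_2 \wr \bbZ$, the Baumslag--Solitar group $BS(1,2)$, or the integer Heisenberg group, the pseudo-expectation is unique precisely when the action is uniquely ergodic.

It is natural to hope that Theorem \ref{mainB}(ii) holds for all groups. It does not, and no other choice of subgroups can repair it.

\begin{theorem} \label{mainC}
\phantom{}
\begin{enumerate}
\item[i.] For a non-trivial finite group $\Lambda$ and $G=\Lambda \wr \bbZ$, condition \eqref{FC} implies uniqueness of the pseudo-expectation for all actions if and only if $\Lambda$ is abelian.
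\item[ii.] The implication fails for a central extension of the residually finite group $\bbZ_2 \wr \bbZ$ with kernel of order two.
\item[iii.] There is a finitely generated amenable ICC group $G$ with two actions on compact spaces $Y_1$ and $Y_2$, under which exactly the same subgroups are uniquely ergodic, such that $C_r^*(G) \subseteq C(Y_1) \rtimes_r G$ has several conditional expectations while $C_r^*(G) \subseteq C(Y_2) \rtimes_r G$ has a unique pseudo-expectation.
\end{enumerate}
\end{theorem}

As in \cite{Zarikian}, we study a pseudo-expectation through its Fourier coefficients. Several other ingredients are borrowed. The multiplicative domain argument on $\partial_FG$ comes from \cite{BKKO,KK}, and the map $\lambda_g \mapsto p_g$ from \cite{Kennedy}. Lemma \ref{vanish_extension} adapts a standard orthogonality argument for traces on groups (see \cite{Bekka}), and induction along FC-central series is used for traces in \cite{BedosOmland}. For $C^*$-simple groups, a correspondence similar to Theorem \ref{mainA}, but for stationary states, appears in \cite[Theorem 3.1]{AK}. The recent papers \cite{AKN} and \cite{KM} treat different problems, namely equivariant pseudo-expectations for $\A \subseteq \A \rtimes_{\alpha,r} G$ and pseudo-expectations for regular inclusions.

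The main new step is Lemma \ref{vanish_compact}. Fourier coefficients on $I(C_r^*(G))$ depend on a choice of extension of the canonical trace. By building this extension as a limit from traces of a ``compact'' kind, we force the coefficients at infinite conjugacy classes to vanish.

The rest of Section \ref{intro} fixes notation and lists the facts we quote. Section \ref{general} contains the proof of Theorem \ref{mainA}. Theorems \ref{mainB} and \ref{mainC} are proved in Section \ref{dynamical}, where we also discuss when the implications of Theorem \ref{known} can be reversed. We do not determine the exact class of groups for which \eqref{FC} is sufficient.

\subsection{Notation and Terminology} \label{notation}

Groups are discrete, and $C^*$-algebras and their inclusions are unital. We abbreviate ``unital completely positive'' to ucp. A \emph{pseudo-expectation} for $\D \subseteq \B$ is a ucp map from $\B$ into the injective envelope $I(\D)$ which fixes $\D$ pointwise \cite{Pitts}. The $G$-injective envelope $I_G(\D)$ is characterized by two properties: it is $G$-injective, and the identity is the only $G$-map $I_G(\D) \to I_G(\D)$ fixing $\D$ \cite[Section 2]{Hamana1985}.

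We write $\lambda_g$ for the canonical unitaries of any crossed product, $\tau$ for the canonical trace on $C_r^*(G)$, and $C_G(g)$ for the centralizer of $g$. On an algebra containing $C_r^*(G)$, the group acts by $\Ad(\lambda_g)$. An action is \emph{uniquely ergodic} if it has exactly one invariant state.

The group $G$ is \emph{ICC} if $\FC(G)=\{e\}$. It is \emph{FC-hypercentral} if it is exhausted by the transfinite series given by $F_0=\{e\}$ and $F_{\beta+1}/F_\beta=\FC(G/F_\beta)$, with unions at limit ordinals. It is \emph{maximally almost periodic} if its finite-dimensional unitary representations separate points. A \emph{trace} on $G$ is a conjugation-invariant positive definite function $\chi$ with $\chi(e)=1$. It defines a pseudometric
\[
    d_\chi(g,h)=\left(2-2\re\chi(g^{-1}h)\right)^{1/2}.
\]

\subsection{The Furstenberg Boundary and the Injective Envelope} \label{facts}

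From now on, $X=\partial_FG$ and $\M=I(C_r^*(G))$. The action on $C(X)$ is $\sigma_g(f)(x)=f(g^{-1}x)$, the stabilizer of $x \in X$ is $G_x$, and $\fix(g)=\{x \in X: gx=x\}$. The first four facts below can be found in \cite[Sections 2, 3, and 5]{BKKO} (see also \cite{KK}).
\begin{enumerate}
\item[(F1)] $X$ is a $G$-boundary (it is minimal and strongly proximal), and it maps equivariantly onto every $G$-boundary. It is extremally disconnected, and each $\fix(g)$ is clopen.
\item[(F2)] $C(X)$ is $G$-injective, and the identity is the only $G$-map $C(X) \to C(X)$.
\item[(F3)] Each $G_x$ is amenable. Amenable normal subgroups, such as $\FC(G)$, act trivially on $X$. The action is free if and only if $G$ is $C^*$-simple.
\item[(F4)] If $N$ is normal in $G$, then the action of $N$ on $\partial_FN$ extends to an action of $G$ which makes $\partial_FN$ a $G$-boundary.
\item[(F5)] There are $C^*$-inclusions $C_r^*(G) \subseteq C(X) \rtimes_{\sigma,r} G \subseteq \M$ \cite[Theorem 3.4]{Hamana1985}.
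\item[(F6)] If $C_r^*(G) \subseteq \D \subseteq \M$, then the inclusion is the only ucp map $\D \to \M$ fixing $C_r^*(G)$. A ucp map on $\M$ which is completely isometric on $C_r^*(G)$ is completely isometric \cite{Hamana1979}.
\end{enumerate}
We also use Neumann's lemma: no group is a finite union of cosets of subgroups of infinite index \cite{Neumann}. Finally, we set
\[
    \N = C(X)' \cap \M.
\]
This is a $G$-invariant $C^*$-subalgebra of $\M$. It contains $C(X)$, and it contains $\SG$ because $p_g\sigma_g(f)=p_gf$ for $f \in C(X)$.

\section{Some General Results} \label{general}

\subsection{Conjugacy Classes and the Boundary}

\begin{lemma} \label{recurrence}
Suppose $H \leq G$ has finite index. Then $H$ acts minimally on $X$. Moreover, given $g \in G \setminus \FC(G)$, $x \in X$, and a nonempty open set $U \subseteq X$, there are $s_1, s_2, \ldots \in H$ such that $s_j^{-1}x \in U$ for all $j$ and the conjugates $s_jgs_j^{-1}$ are distinct.
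\end{lemma}

\begin{proof}
Passing to a smaller subgroup, we may take $H$ to be normal. Let $Y \subseteq X$ be a minimal closed $H$-invariant set. Its finitely many distinct $G$-translates partition $X$ into clopen sets, which $G$ permutes. Points in different translates cannot be proximal, so $Y=X$.

By compactness, $X=\bigcup_{t \in F}tU$ for a finite set $F \subseteq H$. Put $R=\{s \in H: s^{-1}x \in U\}$. For each $h \in H$ there is $t \in F$ with $h^{-1}x \in tU$, that is, $ht \in R$. Hence $H=RF^{-1}$. The subgroup $L=H \cap C_G(g)$ has infinite index in $H$. If $\{sgs^{-1}: s \in R\}$ were finite, then $R \subseteq F'L$ for a finite set $F' \subseteq H$. Then $H$ would be covered by the finitely many cosets $(t't^{-1})(tLt^{-1})$, with $t' \in F'$ and $t \in F$. This contradicts Neumann's lemma.
\end{proof}

\subsection{Fourier Coefficients}

By (F2), every $G$-map $E:\M \to C(X)$ fixes $C(X)$, and so is a $C(X)$-bimodule map. We write $E_x$ for the state $y \mapsto E(y)(x)$. Call $E$ \emph{standard} if it extends $\tau$. Standard $G$-maps exist, again by (F2).

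\begin{lemma} \label{fourier}
Let $E:\M \to C(X)$ be a $G$-map.
\begin{enumerate}
\item[i.] If $y \in \N$ and $g \in G$, then $E(\lambda_g^*y)$ vanishes outside $\fix(g)$.
\item[ii.] If $E$ is standard, $y \in \M$, and $E(\lambda_g^*y)=0$ for all $g \in G$, then $y=0$. In particular, standard $G$-maps are faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $f \in C(X)$ we have $\lambda_g^*yf=\sigma_g^{-1}(f)\lambda_g^*y$. Therefore $f(x)E_x(\lambda_g^*y)=f(gx)E_x(\lambda_g^*y)$. If $gx \neq x$, choose $f$ separating these two points.

(ii) Fix $x \in X$, and let $(\pi,\Hil,\Omega)$ be the GNS triple of $E_x$. Since $E_x$ extends $\tau$, the formula $V\delta_g=\pi(\lambda_g)\Omega$ defines an isometry $V:\ell^2(G) \to \Hil$. The ucp map $\Theta=V^*\pi(\cdot)V$ is the identity on $C_r^*(G)$, so it is injective by (F6). But
\[
    \langle\Theta(y)\delta_h,\delta_g\rangle = E_x(\lambda_g^*y\lambda_h) = \sigma_h^{-1}\big(E(\lambda_{gh^{-1}}^*y)\big)(x) = 0
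\]
for all $g,h \in G$, and so $y=0$. Faithfulness now follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{A Parametrization of the Pseudo-Expectations}

Theorem \ref{mainA} is the combination of the next two results.

\begin{theorem} \label{bijection}
The map $\Psi \mapsto \Psi|_{\A}$ is an affine bijection from the pseudo-expectations for $C_r^*(G) \subseteq \A \rtimes_{\alpha,r} G$ onto the $G$-maps $\A \to \N$. Furthermore, $\Psi$ is a conditional expectation if and only if $\Psi(\A) \subseteq C_r^*(G)$.
\end{theorem}

\begin{proof}
A pseudo-expectation $\Psi$ is a $C_r^*(G)$-bimodule map. Thus $\Psi|_{\A}$ is equivariant and $\Psi(a\lambda_g)=\Psi(a)\lambda_g$. This gives injectivity, as well as the last assertion.

To see that $\Psi(\A) \subseteq \N$, let $G$ act diagonally on $\A \otimes C(X)$ and extend $\Psi$ to a ucp map $(\A \otimes C(X)) \rtimes_r G \to \M$. By (F5) and (F6), the extension is the identity on $C(X) \rtimes_{\sigma,r} G$. It is therefore a $C(X)$-bimodule map. As $\A$ commutes with $C(X)$, so does $\Psi(\A)$.

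For surjectivity, let $\psi:\A \to \N$ be a $G$-map. The covariant Stinespring theorem \cite{Paulsen} provides a ucp map $\tilde\Psi:\A \rtimes_\alpha G \to \M$ on the \emph{full} crossed product with $\tilde\Psi(a\lambda_g)=\psi(a)\lambda_g$. We must show that $\tilde\Psi$ annihilates the kernel $J$ of $\A \rtimes_\alpha G \to \A \rtimes_{\alpha,r} G$.

Choose a standard $E$, fix $x \in X$, and put $\omega=E_x \circ \tilde\Psi$. By Lemma \ref{fourier}(i), $\omega$ vanishes on $\A\lambda_g$ for $g \notin G_x$. Since $G_x$ is amenable, $\omega$ induces a state on $\A \rtimes_\alpha G_x=\A \rtimes_{\alpha,r} G_x$. Compose this state with the canonical conditional expectation $\A \rtimes_{\alpha,r} G \to \A \rtimes_{\alpha,r} G_x$. The result is a state on $\A \rtimes_{\alpha,r} G$ which agrees with $\omega$ on every $a\lambda_g$. Hence $\omega(J)=0$. As $x$ was arbitrary, $E(\tilde\Psi(b))=0$ for all $b \in J_+$, and the faithfulness of $E$ gives $\tilde\Psi(J)=0$.
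\end{proof}

\begin{theorem} \label{envelope}
For every group $G$, we have $\N=I_G(\SG)$.
\end{theorem}

\begin{proof}
Embed $\N$ equivariantly in a $G$-injective $C^*$-algebra $\B$. By Theorem \ref{bijection}, $\id_{\N}$ extends to a pseudo-expectation $\pi:\N \rtimes_r G \to \M$, which is evidently a $*$-homomorphism. Extend $\pi$ to a ucp map $\B \rtimes_r G \to \M$ and restrict it to $\B$. By Theorem \ref{bijection} again, this gives a $G$-map $\B \to \N$ fixing $\N$. So $\N$ is $G$-injective.

It remains to show that a $G$-map $\psi:\N \to \N$ fixing $\SG$ is the identity. Let $\Psi:\N \rtimes_r G \to \M$ be the corresponding pseudo-expectation. Applying (F6) to its restriction to $C(X) \rtimes_{\sigma,r} G$, we see that $\psi$ also fixes $C(X)$. Thus $\psi$ is a bimodule map over both $\SG$ and $C(X)$.

Consider a finite sum $b=\sum_{g \in F}y_g\lambda_g \in \N \rtimes_r G$ and a point $x \in X$. Choose a projection $p \in C(X)$ with $p(x)=1$ such that $p \leq p_g$ for $g \in F \cap G_x$ and $p\sigma_g(p)=0$ for $g \in F \setminus G_x$. In both cases $p\lambda_gp=pp_g\lambda_g$. Computing in $\M$,
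\[
    p\pi(b)p=\sum_{g \in F}y_gpp_g\lambda_g \in \N, \qquad
    p\Psi(b)p=\sum_{g \in F}\psi(y_g)pp_g\lambda_g=\psi(p\pi(b)p).
\]
So if $E$ is standard, then $|E_x(\Psi(b))|=|E_x(p\Psi(b)p)| \leq \|\pi(b)\|$. By continuity, $\|E(\Psi(b))\| \leq \|\pi(b)\|$ for all $b \in \N \rtimes_r G$. Since $E$ is faithful, $\Psi$ annihilates $\ker\pi$. It therefore descends to a ucp map on the range of $\pi$ which fixes $C_r^*(G)$. By (F6), $\Psi=\pi$, and so $\psi=\id_{\N}$.
\end{proof}

\begin{corollary} \label{character}
If the only $G$-map $\A \to C(X)$ is a multiplicative state $\omega:\A \to \bbC$, then $C_r^*(G) \subseteq \A \rtimes_{\alpha,r} G$ has a unique pseudo-expectation.
\end{corollary}

\begin{proof}
Let $\psi:\A \to \N$ be a $G$-map and $E$ be standard. Then $E \circ \psi=\omega$. By faithfulness, $\psi$ annihilates the positive elements of the ideal $\ker\omega$. Hence $\psi=\omega$.
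\end{proof}

\section{Dynamical Results} \label{dynamical}

\subsection{The Necessary Condition}

\begin{theorem} \label{necessary}
If $C_r^*(G) \subseteq \A \rtimes_{\alpha,r} G$ has a unique pseudo-expectation, then \eqref{FC} holds. For amenable $G$, it is enough to assume that there is a unique conditional expectation.
\end{theorem}

\begin{proof}
Fix $g \in \FC(G)$, put $H=C_G(g)$, and let $T \ni e$ be a set of representatives for the finite set $G/H$. At least one $H$-map $\A \to C(X)$ exists, by (F2). Suppose $\phi_1$ and $\phi_2$ are two of them. By (F3), $C^*(\lambda_g) \subseteq \N$. So for each $b \in C^*(\lambda_g)$ with $0 \leq b \leq 1$, the formula
\[
    \theta_b(a)=\phi_1(a)b+\phi_2(a)(1-b)
\]
defines an $H$-map $\A \to \N$. Its average
\[
    \overline\theta_b(a)=\frac{1}{|T|}\sum_{t \in T}\lambda_t\theta_b(\alpha_t^{-1}(a))\lambda_t^*
\]
is a $G$-map $\A \to \N$, which takes values in $C_r^*(G)$ if $G$ is amenable. Under either hypothesis, Theorem \ref{bijection} gives $\overline\theta_b=\overline\theta_0$. In other words,
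\[
    \sum_{t \in T}\sigma_t\big((\phi_1-\phi_2)(\alpha_t^{-1}(a))\big)\lambda_tb\lambda_t^*=0, \quad a \in \A.
\]
This identity is linear in $b$, so it also holds for $b=\lambda_g$. The elements $tgt^{-1}$, $t \in T$, are distinct. Reading off the coefficient of $\lambda_g$ in $C(X) \rtimes_{\sigma,r} G$, we get $\phi_1(a)=\phi_2(a)$.
\end{proof}

\subsection{Admissible Groups}

\begin{definition} \label{admissible}
Let $N$ be a normal subgroup of $G$.
\begin{enumerate}
\item[i.] $N$ is \emph{approximately compact in $G$} if there is a net of traces $(\chi_i)$ on $G$, converging pointwise to $1_{\{e\}}$, such that each conjugacy class of $G$ contained in $N$ is totally bounded for each $d_{\chi_i}$.
\item[ii.] $N$ is \emph{admissible in $G$} if there is an increasing chain $(N_\beta)_{\beta \leq \gamma}$ of normal subgroups of $G$, indexed by ordinals and with unions at limit ordinals, such that
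\begin{itemize}
\item $N_0$ is approximately compact in $G$ and $N_\gamma=N$;
\item each $N_{\beta+1}/N_\beta$ is either contained in $\FC(G/N_\beta)$ or $C^*$-simple.
\end{itemize}
\end{enumerate}
A group is \emph{admissible} if it is admissible in itself.
\end{definition}

\begin{lemma} \label{examples}
A normal subgroup $N$ is approximately compact in $G$ if the finite-dimensional unitary representations of $G$ separate the points of $N$, or if $N$ is finitely generated and residually finite. All the groups named in Theorem \ref{mainB}(ii) are admissible.
\end{lemma}

\begin{proof}
In the first case, given a finite set $F \subseteq N \setminus \{e\}$, choose $\pi:G \to U(d)$ with $\pi(g) \neq 1$ for all $g \in F$. Let $\operatorname{tr}$ be the normalized trace. Then
\[
    \chi(g)=1_N(g)\left(\frac{1+\operatorname{tr}\pi(g)}{2}\right)^n
\]
is a trace on $G$. It vanishes outside $N$, and it is as small as we like on $F$ when $n$ is large. For $g,h \in N$, the distance $d_\chi(g,h)$ tends to $0$ with $\|\pi(g)-\pi(h)\|$. Since $U(d)$ is compact, $N$ is totally bounded for $d_\chi$. In the second case, use the traces $1_K$, where $K$ runs through the characteristic subgroups of finite index in $N$.

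Thus we can take $N_0=G$ if $G$ is maximally almost periodic, and in particular if it is residually finite. For FC-hypercentral groups, use the series $(F_\beta)$. For $C^*$-simple groups, use $\{e\} \leq G$. An acylindrically hyperbolic group has a finite normal subgroup $K$ with $C^*$-simple quotient \cite{DGO}, and we use $\{e\} \leq K \leq G$.
\end{proof}

\subsection{The Sufficient Condition}

For $g \in G$, consider the property
\begin{equation} \tag{$U_g$}
    \text{there is at most one $C_G(g)$-map $\A \to C(\fix(g))$,}
\end{equation}
which we regard as true when $\fix(g)=\emptyset$. By (F2) and (F3), condition \eqref{FC} says exactly that $(U_g)$ holds for all $g \in \FC(G)$.

Given $G$-maps $\psi:\A \to \N$ and $E:\M \to C(X)$, define
\[
    \psi_g^E:\A \to C(X), \qquad \psi_g^E(a)=E(\lambda_g^*\psi(a)).
\]
These functions vanish outside $\fix(g)$ by Lemma \ref{fourier}(i), and equivariance gives
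\begin{equation} \label{covariance}
    \psi_{sgs^{-1}}^E(\alpha_s(a))(x)=\psi_g^E(a)(s^{-1}x), \quad s \in G.
\end{equation}
We will show that $\psi_g^E=0$ in three different situations. The first is a localized form of the key step in the proof of Theorem \ref{known}.

\begin{lemma} \label{vanish_centralizer}
If $E$ is standard, $g \neq e$, and $(U_g)$ holds, then $\psi_g^E=0$.
\end{lemma}

\begin{proof}
We may assume that $\fix(g) \neq \emptyset$. For $x \in \fix(g)$, the state $E_x$ is $\Ad(\lambda_g)$-invariant, so $E_x(by)=E_x(yb)$ for all $b \in C^*(\lambda_g)$ and $y \in \M$. Hence if $b \in C^*(\lambda_g)$ is positive and $\tau(b)=1$, then
\[
    a \mapsto E(b\psi(a))|_{\fix(g)}=E(b^{1/2}\psi(a)b^{1/2})|_{\fix(g)}
\]
is a $C_G(g)$-map $\A \to C(\fix(g))$. By $(U_g)$, it does not depend on $b$. By linearity, $E(b\psi(a))=\tau(b)E(\psi(a))$ on $\fix(g)$ for every $b \in C^*(\lambda_g)$. Now take $b=\lambda_g^*$.
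\end{proof}

\begin{lemma} \label{vanish_extension}
Suppose $N$ is normal in $G$ and $\psi_n^E=0$ for all $n \in N \setminus \{e\}$. If $g \notin \FC(G)$ but $gN \in \FC(G/N)$, then $\psi_g^E=0$.
\end{lemma}

\begin{proof}
Otherwise there are $a \in \A$ and $\varepsilon>0$ such that $|\psi_g^E(a)|>\varepsilon$ on a nonempty open set $U$. The subgroup $H=\{s \in G: sgs^{-1} \in gN\}$ has finite index. Fix $x \in X$, and choose $s_1,s_2,\ldots \in H$ as in Lemma \ref{recurrence}. Put
\[
    g_j=s_jgs_j^{-1}, \qquad b_j=\lambda_{g_j}^*\alpha_{s_j}(a) \in \A \rtimes_{\alpha,r} G.
\]
Let $\Psi$ be the pseudo-expectation extending $\psi$, and let $\omega=E_x \circ \Psi$. By \eqref{covariance},
\[
    |\omega(b_j)|=|\psi_g^E(a)(s_j^{-1}x)|>\varepsilon.
\]
If $j \neq k$, then $b_k^*b_j \in \lambda_n^*\A$ with $n=g_jg_k^{-1} \in N \setminus \{e\}$, so $\omega(b_k^*b_j)=0$. Thus the $b_j$ define orthogonal vectors of norm at most $\|a\|$ in the GNS space of $\omega$. Bessel's inequality gives $\sum_j|\omega(b_j)|^2 \leq \|a\|^2$, a contradiction.
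\end{proof}

In the third situation, the choice of $E$ matters.

\begin{lemma} \label{vanish_compact}
Suppose $N$ is approximately compact in $G$ and there is only one $G$-map $\phi:\A \to C(X)$. Then there is a standard $G$-map $E$ such that $\psi_g^E=0$ for every $G$-map $\psi:\A \to \N$ and every $g \in N \setminus \FC(G)$.
\end{lemma}

\begin{proof}
\emph{Step 1: construction of $E$.} Let $(\chi_i)$ be as in Definition \ref{admissible}. For $x \in X$, the function $\chi_i1_{G_x}$ is positive definite and supported on an amenable subgroup, so it defines a state on $C_r^*(G)$. Consequently $\lambda_k \mapsto \chi_i(k)p_k$ extends to a ucp map $C_r^*(G) \to C(X)$. This map is equivariant, since $\chi_i$ is a trace and $\sigma_s(p_k)=p_{sks^{-1}}$. Using (F2), extend it to a $G$-map $E_i:\M \to C(X)$.

Again by (F2), there is a $G$-equivariant conditional expectation $P:\ell^\infty(X) \to C(X)$. Choose an ultrafilter $\mathcal{U}$ on the index set containing all tails of the net, and define
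\[
    E(y)=P\Big(x \mapsto \lim_{i \to \mathcal{U}}E_i(y)(x)\Big), \quad y \in \M.
\]
This is a $G$-map, and it is standard because $\chi_i \to 1_{\{e\}}$. Since $P$ is a contractive $C(X)$-module map,
\begin{equation} \label{local}
    \|1_UE(y)\| \leq \sup_i\|1_UE_i(y)\| \quad \text{for every clopen set } U \subseteq X.
\end{equation}

\emph{Step 2: coefficients as vectors.} Fix $\psi$ and $g$, and let $K \subseteq N$ be the conjugacy class of $g$. By uniqueness,
\[
    E \circ \psi=\phi=E_i \circ \psi \quad \text{for all } i.
\]
This lets us represent all of the coefficients in the same Hilbert spaces. For $x \in X$, let $\Hil_x$ be the GNS space of the state $a \mapsto \phi(a)(x)$, and let $[a]_x \in \Hil_x$ be the class of $a \in \A$. By the Cauchy--Schwarz and Kadison--Schwarz inequalities,
\[
    |\psi_k^{E_i}(a)(x)|^2 \leq E_i(\psi(a)^*\psi(a))(x) \leq \phi(a^*a)(x)=\|[a]_x\|^2,
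\]
and likewise for $E$. So for each $k \in G$ there are vectors $\xi_k(x)$ and $\xi_k^i(x)$ in the unit ball of $\Hil_x$ such that
\[
    \psi_k^E(a)(x)=\langle[a]_x,\xi_k(x)\rangle, \qquad \psi_k^{E_i}(a)(x)=\langle[a]_x,\xi_k^i(x)\rangle.
\]
These vectors have three properties.
\begin{enumerate}
\item[(a)] $\sum_k|\langle\eta,\xi_k(x)\rangle|^2 \leq \|\eta\|^2$ for all $\eta \in \Hil_x$. For $\eta=[a]_x$, this follows from Bessel's inequality in the GNS space of $E_x$, where the $\lambda_k$ are orthonormal. The general case follows by density.
\item[(b)] For fixed $i$ and $x$, the set $\{\xi_k^i(x): k \in K\}$ is totally bounded. Indeed, $\xi_k^i(x)=0$ if $k \notin G_x$. If $k,l \in G_x$, then
\[
    E_i\big((\lambda_k-\lambda_l)^*(\lambda_k-\lambda_l)\big)(x)=d_{\chi_i}(k,l)^2,
\]
so the Cauchy--Schwarz inequality gives $\|\xi_k^i(x)-\xi_l^i(x)\| \leq d_{\chi_i}(k,l)$.
\item[(c)] By \eqref{covariance}, the unitary $\Hil_{s^{-1}x} \to \Hil_x$ given by $[a]_{s^{-1}x} \mapsto [\alpha_s(a)]_x$ sends $\xi_g(s^{-1}x)$ to $\xi_{sgs^{-1}}(x)$ and $\xi_g^i(s^{-1}x)$ to $\xi_{sgs^{-1}}^i(x)$.
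\end{enumerate}

\emph{Step 3: approximate orthogonality.} We claim that for every $i$ and every nonempty open set $W \subseteq X$,
\begin{equation} \label{orthogonal}
    \inf_{w \in W}|\langle\xi_g(w),\xi_g^i(w)\rangle|=0.
\end{equation}
Fix $x \in X$. By Lemma \ref{recurrence}, there are $s_j \in G$ such that $w_j=s_j^{-1}x \in W$ and the conjugates $g_j=s_jgs_j^{-1}$ are distinct. By (a), the bounded sequence $\xi_{g_j}(x)$ tends to $0$ weakly, and hence uniformly on totally bounded sets. So by (b) and (c),
\[
    \langle\xi_g(w_j),\xi_g^i(w_j)\rangle=\langle\xi_{g_j}(x),\xi_{g_j}^i(x)\rangle \to 0 \quad \text{as } j \to \infty.
\]

\emph{Step 4: passage to the limit.} Suppose that $c=\sup_x\|\xi_g(x)\|>0$. Pick $0<\delta<1$ with $\sqrt{2\delta}<(1-\delta)c$. By the definition of $c$, there is $a \in \A$ for which the inequalities
\[
    \phi(a^*a)<1, \qquad \re\psi_g^E(a)>(1-\delta)c
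\]
both hold at some point of $X$. By continuity, they hold on a nonempty clopen set $U$. For $x \in U$,
\[
    \|[a]_x-c^{-1}\xi_g(x)\|^2 \leq 1-2(1-\delta)+1=2\delta,
\]
and therefore
\[
    |\psi_g^{E_i}(a)(x)| \leq \sqrt{2\delta}+c^{-1}|\langle\xi_g(x),\xi_g^i(x)\rangle|.
\]
By \eqref{orthogonal}, the function $|\psi_g^{E_i}(a)|$ has infimum at most $\sqrt{2\delta}$ on each nonempty open subset of $U$. Being continuous, it is at most $\sqrt{2\delta}$ everywhere on $U$. This holds for all $i$, so \eqref{local} yields $|\psi_g^E(a)| \leq \sqrt{2\delta}<(1-\delta)c$ on $U$. This contradicts the choice of $U$. Hence $c=0$, that is, $\psi_g^E=0$.
\end{proof}

Together, the three lemmas give a sufficient condition valid for every group.

\begin{theorem} \label{sufficient}
Let $N$ be an admissible normal subgroup of $G$. Suppose that \eqref{FC} holds, and that $(U_g)$ holds for all $g \in G \setminus N$. Then $C_r^*(G) \subseteq \A \rtimes_{\alpha,r} G$ has a unique pseudo-expectation. It is given by $a\lambda_g \mapsto \phi(a)\lambda_g$, where $\phi$ is the unique $G$-map $\A \to C(X)$.
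\end{theorem}

\begin{proof}
The case $g=e$ of \eqref{FC} says that $\phi$ is unique. By Theorem \ref{bijection}, it suffices to show that every $G$-map $\psi:\A \to \N$ equals $\phi$. Take a chain $(N_\beta)_{\beta \leq \gamma}$ as in Definition \ref{admissible}, and let $E$ be the standard $G$-map which Lemma \ref{vanish_compact} provides for $N_0$. By Lemma \ref{vanish_centralizer}, $\psi_g^E=0$ whenever $g \neq e$ lies in $\FC(G)$ or in $G \setminus N$.

We prove by induction that $\psi_g^E=0$ for all $g \in N_\beta \setminus \{e\}$. Only elements outside $\FC(G)$ need attention. The case $\beta=0$ is Lemma \ref{vanish_compact}, and limit ordinals are immediate. Assume the claim for $\beta$, and let $g \in N_{\beta+1} \setminus N_\beta$.
\begin{itemize}
\item If $N_{\beta+1}/N_\beta \subseteq \FC(G/N_\beta)$, then Lemma \ref{vanish_extension} applies.
\item If $Q=N_{\beta+1}/N_\beta$ is $C^*$-simple, then by (F4), $\partial_FQ$ is a boundary for $G/N_\beta$, and hence for $G$. By (F3), $g$ has no fixed point in $\partial_FQ$. Since $X$ maps equivariantly onto $\partial_FQ$, we get $\fix(g)=\emptyset$, and so $\psi_g^E=0$.
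\end{itemize}
Thus $\psi_g^E=0$ for all $g \neq e$, while $\psi_e^E=E \circ \psi=\phi$. It follows that
\[
    E\big(\lambda_g^*(\psi(a)-\phi(a))\big)=\psi_g^E(a)-\tau(\lambda_g^*)\phi(a)=0
\]
for all $g \in G$ and $a \in \A$. By Lemma \ref{fourier}(ii), $\psi=\phi$.
\end{proof}

The case $N=\{e\}$ already contains the implication (i) $\implies$ (ii) of Theorem \ref{known}. Indeed, adding $(1-p_g)\phi$ turns a $C_G(g)$-map into $C(\fix(g))$ into a $C_G(g)$-map into $C(X)$.

\begin{proof}[Proof of Theorem \ref{mainB}]
Part (i) is Theorem \ref{necessary}. Part (ii) follows from Lemma \ref{examples} and Theorem \ref{sufficient} with $N=G$. For (iii), a unique conditional expectation implies \eqref{FC} by Theorem \ref{necessary}. Conversely, if \eqref{FC} holds, then the unique pseudo-expectation is a conditional expectation, because $C(X)=\bbC$.
\end{proof}

\begin{corollary} \label{reverse}
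In Theorem \ref{known}:
\begin{itemize}
\item (i) and (ii) are equivalent for all actions of a group $G$ if and only if $\FC(G)=G$;
\item (ii) and (iii) are equivalent for all actions of an admissible group $G$ if and only if $\FC(G)$ equals the center $Z(G)$.
\end{itemize}
\end{corollary}

\begin{proof}
If $\FC(G)=G$, then \eqref{FC} is statement (i). If $\FC(G)=Z(G)$, then \eqref{FC} is statement (iii). So both ``if'' parts follow from Theorem \ref{mainB}.

Suppose $g$ has infinite conjugacy class $K$. Let $\A=C(K \cup \{\infty\})$, where $G$ acts on the one-point compactification by conjugation, and let $\phi:\A \to C(X)$ be a $G$-map. If $\phi(1_{\{g\}})>\varepsilon>0$ on a nonempty open set, then for a fixed $x$, Lemma \ref{recurrence} gives infinitely many $k \in K$ with $\phi(1_{\{k\}})(x)>\varepsilon$. This is impossible, so $\phi$ is evaluation at $\infty$. Thus (ii) holds, by Corollary \ref{character}. But (i) fails, since evaluation at $g$ is a second $C_G(g)$-map.

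Now suppose $g$ is non-central with finite conjugacy class $K$, and let $\A=C(K)$. For a $G$-map $\phi:\A \to C(X)$, the function $\phi(1_{\{g\}})$ is $C_G(g)$-invariant, and so is constant by Lemma \ref{recurrence}. Hence $\phi$ is the uniform average, and (iii) holds. Evaluation at $g$ shows that \eqref{FC} fails, and therefore (ii) fails.
\end{proof}

\subsection{Beyond Admissible Groups}

We turn to Theorem \ref{mainC}. The groups in this section are amenable, so $C(X)=\bbC$ and $\N=\M$. They also satisfy $\FC(G)=Z(G)$, so \eqref{FC} just means that the action is uniquely ergodic. An invariant state is a $G$-map $\A \to C_r^*(G)$. By Theorem \ref{bijection}, any $G$-map $\A \to C_r^*(G)$ which is not scalar-valued therefore yields a second conditional expectation.

For a non-trivial finite group $\Lambda$, the group $\Lambda \wr \bbZ=(\bigoplus_{\bbZ}\Lambda) \rtimes \bbZ$ is ICC. If $\Lambda$ is abelian, then the quotients $\Lambda \wr \bbZ_n$ show that it is residually finite, and Theorem \ref{mainB} applies. The other half of Theorem \ref{mainC}(i) comes from taking an infinite tensor power of a finite-group phenomenon noticed in \cite[Example 3.6]{Zarikian}.

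\begin{example}
Let $\Lambda$ be a finite non-abelian group, and let $G=\Lambda \wr \bbZ$ act on $Y=\Lambda^{\bbZ}$ by left translations and the shift. This action is minimal and uniquely ergodic, but $C_r^*(G) \subseteq C(Y) \rtimes_r G$ has more than one conditional expectation.
\end{example}

\begin{proof}
The subgroup $\bigoplus_{\bbZ}\Lambda$ is dense in the compact group $Y$. So the action is minimal, and Haar measure is its only invariant probability measure.

Since $C_r^*(\Lambda)$ is non-commutative, it contains a self-adjoint contraction $b \neq 0$ with $\sum_{s \in \Lambda}\lambda_sb\lambda_s^*=0$. (Take a non-central self-adjoint element, subtract the average of its conjugates, and rescale.) Then
\[
    \theta(f)=\frac{1}{|\Lambda|}\sum_{s \in \Lambda}f(s)(1+\lambda_sb\lambda_s^*)
\]
defines a $\Lambda$-map $C(\Lambda) \to C_r^*(\Lambda)$, and $\theta(1_{\{e\}})$ is not a scalar. Hence
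\[
    \textstyle \bigotimes_{\bbZ}\theta:C(Y) \to \bigotimes_{\bbZ}C_r^*(\Lambda)=C_r^*(\bigoplus_{\bbZ}\Lambda) \subseteq C_r^*(G)
\]
is a $G$-map which is not scalar-valued.
\end{proof}

The next example proves Theorem \ref{mainC}(ii). It also shows why, in Definition \ref{admissible}, the approximately compact term is placed at the bottom of the chain.

\begin{example}
Let $\A$ be the CAR algebra, viewed as the universal $C^*$-algebra generated by anticommuting self-adjoint unitaries $c_n$, $n \in \bbZ$. Let $Q$ be the group of unitaries they generate. Let $G=Q \rtimes \bbZ$ act on $\A$, with $Q$ acting by conjugation and $\bbZ$ by $c_n \mapsto c_{n+1}$. Then \eqref{FC} holds, but $C_r^*(G) \subseteq \A \rtimes_r G$ has more than one conditional expectation.
\end{example}

\begin{proof}
The element $z=-1 \in Q$ is central in $G$, and $G/\langle z\rangle \cong \bbZ_2 \wr \bbZ$ is ICC. So $\FC(G)=Z(G)=\langle z\rangle$. Since $Q$ spans a dense subspace of $\A$, every invariant state is tracial. As $\A$ has exactly one tracial state $\omega$, the action is uniquely ergodic.

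Consider the central projection $q=(1-\lambda_z)/2 \in C_r^*(G)$. The elements $q\lambda_{c_n}$ are anticommuting self-adjoint unitaries in $qC_r^*(G)$. So there is a $*$-homomorphism $j:\A \to qC_r^*(G)$ with $j(u)=q\lambda_u$ for $u \in Q$, and it is equivariant. Then $a \mapsto j(a)+\omega(a)(1-q)$ is a $G$-map which sends $c_0$ to the non-scalar $q\lambda_{c_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}(iii)]
Let $\Gamma$ be the group of permutations of $\bbZ$ generated by the shift and the transposition $(0\ 1)$. It contains every finitely supported permutation. Put $V=\bigoplus_{\bbZ}\bbZ_2$ and $G=V \rtimes \Gamma$. This group is finitely generated, and it is amenable because it is (locally finite)-by-cyclic. It is ICC, since $\Gamma$ is ICC and every non-zero element of $V$ has infinite $\Gamma$-orbit.

Let $Y_1$ be the compact space of linear orders on $\bbZ$, on which $G$ acts through $\Gamma$. Take independent random variables $t_n$, $n \in \bbZ$, uniformly distributed in $[0,1]$. For $w \in \{0,1\}^{\bbZ}$, let $\mu_w$ be the distribution of the random order
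\[
    m \prec n \iff w_m+t_m<w_n+t_n.
\]
The map $w \mapsto \mu_w$ is $\Gamma$-equivariant. It is weak* continuous, because the order induced on a finite set $F$ involves only $w|_F$. An invariant measure gives equal weight to all orderings of $F$, so $\mu_0$ is the only invariant probability measure, as observed by Glasner and Weiss \cite{GW}. Clearly $\mu_w \neq \mu_0$ whenever $w$ is not constant. Therefore
\[
    \psi(f)(w)=\int f\,d\mu_w
\]
defines a $G$-map $\psi:C(Y_1) \to C(\{0,1\}^{\bbZ})=C_r^*(V) \subseteq C_r^*(G)$ which is not scalar-valued. So $C_r^*(G) \subseteq C(Y_1) \rtimes_r G$ has several conditional expectations.

Let $\F$ be the set of subgroups of $G$ which are not uniquely ergodic on $Y_1$. It is closed under conjugation and under passing to subgroups. We claim that if $L \notin \F$ and $L_0 \leq L$ has finite index, then $L_0 \notin \F$. First, $L$ has no finite orbit in $\bbZ$, for the indicator function $w$ of such an orbit would give a second invariant measure $\mu_w$. So $L_0$ has no finite orbit either. By Neumann's lemma, $L_0$ can move any finite subset of $\bbZ$ off itself. It therefore acts ergodically on the product measure space $[0,1]^{\bbZ}$, and hence on its factor $(Y_1,\mu_0)$. If $\nu$ is an $L_0$-invariant probability measure on $Y_1$, then the average of its translates over $L/L_0$ equals $\mu_0$. Thus $\nu \ll \mu_0$, and ergodicity gives $\nu=\mu_0$. This proves the claim.

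Finally, let $Y_2$ be the one-point compactification of the discrete $G$-set $D=\bigsqcup_{K \in \F}G/K$. A subgroup $L$ has an invariant Radon probability measure on $Y_2$ other than $\delta_\infty$ if and only if it has a finite orbit in $D$. Every $L \in \F$ fixes a point of $D$. Conversely, if $L$ has a finite orbit in $D$, then it has a finite-index subgroup in $\F$, and so $L \in \F$ by the claim. Thus the same subgroups are uniquely ergodic on $Y_1$ and on $Y_2$. In particular, $\delta_\infty$ is the only $G$-invariant state on $C(Y_2)$. By Corollary \ref{character}, $C_r^*(G) \subseteq C(Y_2) \rtimes_r G$ has a unique pseudo-expectation.
\end{proof}

Two problems are left open by these examples.

\begin{question}
For exactly which groups does \eqref{FC} imply uniqueness of the pseudo-expectation for all actions?
\end{question}

\begin{question}
Is there an action of an amenable group for which $C_r^*(G) \subseteq \A \rtimes_{\alpha,r} G$ has one conditional expectation but several pseudo-expectations? By Theorem \ref{mainB}(iii), the group could not be admissible.
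\end{question}

\end{document}
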